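\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\rC}{\mathrm{C}}
\renewcommand{\phi}{\varphi}
\newcommand{\spn}{\operatorname{span}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}

\title[Boundary representations through fixed points]{Boundary representations of complete Nevanlinna--Pick quotients through fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clou\^atre and Timko showed that a non-scalar quotient algebra attached to a maximal regular unitarily invariant complete Nevanlinna--Pick space has a completely isometric Gelfand transform exactly when its identity representation is not a boundary representation. We give a short proof of this theorem, and of the accompanying characterization of hyperrigidity by essential normality. The unique extension property is applied to one explicit completely positive map, and this replaces all use of subnormality and of multivariate spectral theory. As a complement, we show that the disc algebra is the only such quotient with a completely isometric Gelfand transform.
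\end{abstract}

\maketitle

\section{Introduction}

Compressions of the shift on the Hardy space were among the first test cases for Arveson's theory of boundary representations. Given an inner function $\theta$, he proved that the identity representation is a boundary representation for the algebra generated by the corresponding model operator, unless every point of the circle is a singularity of $\theta$ \cite{Arv69},\cite{Arv72}. In the exceptional case the algebra is a copy of the disc algebra. Thus, in one variable, the identity representation can only be missing from the non-commutative Choquet boundary when the algebra is a uniform algebra.

On the unit ball $\bB_d\subset\bC^d$, the role of the Hardy space is played by the Drury--Arveson space $H^2_d$, whose kernel is $(1-\langle z,w\rangle)^{-1}$. A new difficulty is that one can no longer take for granted that the compressed shifts are essentially normal. Even for homogeneous ideals this is the subject of the Arveson--Douglas conjecture, proofs of which have only just been announced \cite{BD},\cite{DFT}. Kennedy and Shalit \cite{KS} computed essential norms without assuming essential normality, and used this to relate the conjecture to hyperrigidity. Clou\^atre and Timko \cite{CT} extended their method to arbitrary weak-$*$ closed ideals, in a class of spaces that includes $H^2_d$ and the Dirichlet space.

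To describe their results, let $\H$ be a regular unitarily invariant complete Nevanlinna--Pick space on $\bB_d$, and let $\fa$ be a weak-$*$ closed ideal of its multiplier algebra $\M(\H)$. Put
\[
\H_\fa=(\fa\H)^\perp,\qquad \fz_j=P_{\H_\fa}M_{z_j}|_{\H_\fa},\qquad Z_\fa=(\fz_1,\ldots,\fz_d).
\]
Let $\A_\fa$ be the norm-closed unital algebra generated by $Z_\fa$, and let $\fT_\fa=\rC^*(\A_\fa)$.

The paper is arranged as follows. Section \ref{S:OA} lists the general facts that we use and contains the key observation, Lemma \ref{L:key}. In Section \ref{S:kernels} we derive what is needed about $Z_\fa$ directly from the kernel. In Section \ref{S:main} we prove the main theorem of \cite{CT}, which is Theorem 1.1 there. The maximality assumption in the original statement is not required.

\begin{theorem}\label{T:main1}
Let $\H$ be a regular unitarily invariant complete Nevanlinna--Pick space, and let $\fa\subset\M(\H)$ be a weak-$*$ closed ideal with $\dim\H_\fa>1$. The following are equivalent.
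\begin{enumerate}[{\rm (i)}]
\item The algebra $\A_\fa$ has a completely isometric Gelfand transform.
\item The algebra $\A_\fa$ has a commutative $\rC^*$-envelope.
\item The identity representation of $\fT_\fa$ fails to be a boundary representation for $\A_\fa$.
\end{enumerate}
\end{theorem}

In the same section we obtain its companion \cite[Theorem 1.2 and Corollary 4.5]{CT}.

\begin{theorem}\label{T:main2}
In the setting of Theorem \ref{T:main1}, assume that $\H$ is maximal. The following are equivalent.
\begin{enumerate}[{\rm (i)}]
\item $\A_\fa$ is hyperrigid in $\fT_\fa$.
\item $Z_\fa$ is essentially normal, and the identity representation of $\fT_\fa$ is a boundary representation for $\A_\fa$.
\item $Z_\fa$ is essentially normal, and $\A_\fa$ does not have a completely isometric Gelfand transform.
\end{enumerate}
\end{theorem}

If $\dim\H_\fa=1$, then $\A_\fa=\fT_\fa=\bC$, so in Theorem \ref{T:main2} statements (i) and (ii) hold while (iii) fails. The restriction on the dimension should therefore be understood in \cite[Theorem 1.2]{CT} as well.

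The proofs in \cite{CT} rest on a formula for essential norms. As in \cite{KS}, that formula comes from Athavale's theorem on the subnormality of spherical isometries \cite{Ath}, Putinar's inclusion theorem for Taylor spectra \cite{Put}, and a description of the characters of $\A_\fa$ and $\fT_\fa$. The proofs also invoke Arveson's boundary theorem, the commutant lifting theorem, and the unique extension property of spherical unitaries \cite{RS},\cite{CH}. None of these results is used here, and no essential norm is computed. We rely only on the three general facts (A), (B) and (C) below, which are also part of the background of \cite{CT}.

Finally, Section \ref{S:disc} is a complement on which the two proofs do not depend. It shows that the conditions of Theorem \ref{T:main1} hold only if $\H=H^2_d$ and $\A_\fa$ is the disc algebra. We do not consider the results of \cite{CT} on the weak-$*$ closed quotient $\M(\H)/\fa$.

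\section{The unique extension property and fixed points}\label{S:OA}

By a \emph{representation} of a $\rC^*$-algebra we mean a unital $*$-homomorphism into some $B(\E)$. Let $\A$ be a unital algebra of operators. A representation $\pi$ of $\rC^*(\A)$ has the \emph{unique extension property} if no other unital completely positive map on $\rC^*(\A)$ agrees with $\pi$ on $\A$. An irreducible representation with this property is a \emph{boundary representation}, and $\A$ is \emph{hyperrigid} if every representation has the property.

We use the following standard facts.

\begin{enumerate}[{\rm (A)}]
\item \emph{The Schwarz inequality} \cite[Proposition 3.3 and Theorem 3.18]{Pau}. A unital completely positive map $\phi$ satisfies $\phi(aa^*)\geq\phi(a)\phi(a)^*$. If equality holds, then $\phi(aX)=\phi(a)\phi(X)$ and $\phi(Xa^*)=\phi(X)\phi(a)^*$ for all $X$. In particular, if $\phi$ agrees with a representation $\pi$ at $a$, $aa^*$ and $a^*a$ for each $a$ in a generating set, then $\phi=\pi$.

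\item \emph{Compact operators} \cite[Sections 1.3 and 1.4]{Arv76}. An irreducible $\rC^*$-algebra that contains a non-zero compact operator contains all compact operators. Each of its representations is then unitarily equivalent to the direct sum of a multiple of the identity representation and a representation that annihilates the compact operators. Either summand may be absent.

\item \emph{Existence of the $\rC^*$-envelope} \cite{DM}. There is a representation $\Pi$ of $\rC^*(\A)$ that has the unique extension property and is completely isometric on $\A$. The range of any such $\Pi$ is the $\rC^*$-envelope $\rC^*_e(\A)$. It is a quotient of $\rC^*(\rho(\A))$ for every unital completely isometric homomorphism $\rho$ of $\A$.
\end{enumerate}

Fact (C) is valid for all unital operator algebras, and it is how the $\rC^*$-envelope is defined in \cite{CT}. The next lemma is well known (compare \cite[Proposition 4.4]{Arv11}).

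\begin{lemma}\label{L:sums}
A direct sum $\pi=\bigoplus_i\pi_i$ of representations of $\rC^*(\A)$ has the unique extension property if and only if each $\pi_i$ does.
\end{lemma}
\begin{proof}
A second extension of some $\pi_i|_\A$, added to the other summands, is a second extension of $\pi|_\A$. Conversely, suppose that each $\pi_i$ has the property, and let $\phi$ be a unital completely positive extension of $\pi|_\A$. The compression of $\phi$ to the $i$-th summand must be $\pi_i$. For $a\in\A\cup\A^*$, the operator $\phi(aa^*)-\pi(aa^*)$ is thus positive with zero diagonal blocks, so it vanishes. Hence $\phi=\pi$ by (A).
\end{proof}

Both theorems come down to the following observation.

\begin{lemma}\label{L:key}
Let $\A$ be the norm-closed unital algebra generated by commuting operators $t_1,\ldots,t_d$. Let $\pi$ be a representation of $\rC^*(\A)$ with the unique extension property such that $\sum_{j=1}^d\pi(t_j)\pi(t_j)^*=I$. Then the range of $\pi$ is commutative.
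\end{lemma}
\begin{proof}
Put $T_j=\pi(t_j)$ and $\Phi(X)=\sum_jT_jXT_j^*$. This map is unital and completely positive, and it fixes every operator that commutes with $T_1,\ldots,T_d$. Therefore $\Phi\circ\pi$ agrees with $\pi$ on $\A$, and so $\Phi\circ\pi=\pi$. For $X$ in the range of $\pi$, it follows that
\[
\sum_{j=1}^d(XT_j-T_jX)(XT_j-T_jX)^*=XX^*-X\Phi(X^*)-\Phi(X)X^*+\Phi(XX^*)=0.
\]
Thus $T_1,\ldots,T_d$ are central in the range of $\pi$, which they generate as a unital $\rC^*$-algebra.
\end{proof}

The displayed identity is a familiar one in the study of fixed points of completely positive maps (see \cite{BJKW},\cite{AGG}), and Prunaru \cite{Pru} used the map $\Phi$ to study spherical isometries. The closest earlier statements are the commutativity of the $\rC^*$-envelope for a commuting tuple with $\sum_jT_jT_j^*=I$, which is deduced from Athavale's theorem in \cite[Section 3]{KS}, and the fact that extremal spherical isometries are spherical unitaries \cite{RS}. The shortcut taken here is to apply the unique extension property to $\Phi\circ\pi$.

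\section{Unitarily invariant kernels and two defect operators}\label{S:kernels}

A \emph{regular unitarily invariant complete Nevanlinna--Pick space} is a reproducing kernel Hilbert space $\H$ on $\bB_d$ whose kernel satisfies
\[
k(z,w)=\sum_{n=0}^\infty a_n\langle z,w\rangle^n
\quad\text{and}\quad
1-\frac{1}{k(z,w)}=\sum_{n=1}^\infty b_n\langle z,w\rangle^n,
\]
where $a_0=1$, $a_n>0$, $a_n/a_{n+1}\to1$ and $b_n\geq0$. Comparing coefficients gives $b_1=a_1>0$, and taking $z=w$ near the sphere gives $\sum_nb_n\leq1$. The space is \emph{maximal} if $\sum_nb_n=1$.

Expanding the kernel shows that the monomials form an orthogonal basis of $\H$, with $\|z^\alpha\|^2=\alpha!/(a_{|\alpha|}|\alpha|!)$. It follows that each $M_{z_j}$ is bounded, that $M_{z_j}^*1=0$, and that
\begin{equation}\label{E:diag}
M_{z_j}M_{z_j}^*z^\alpha=\frac{\alpha_j}{n}\,\frac{a_{n-1}}{a_n}\,z^\alpha,\qquad |\alpha|=n\geq1.
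\end{equation}

From now on, $\H$ is such a space and $\fa\subset\M(\H)$ is a weak-$*$ closed ideal with $\dim\H_\fa>1$. Since $\H_\fa$ is invariant under each $M_{z_j}^*$, the operators $\fz_j$ commute, and every polynomial $p$ satisfies
\begin{equation}\label{E:compress}
p(Z_\fa)P_{\H_\fa}=P_{\H_\fa}M_p
\quad\text{and}\quad
p(Z_\fa)p(Z_\fa)^*=P_{\H_\fa}M_pM_p^*|_{\H_\fa}.
\end{equation}
For $X\in B(\H_\fa)$ let $\Psi(X)=\sum_j\fz_jX\fz_j^*$, so that
\begin{equation}\label{E:powers}
\Psi^n(I)=\sum_{|\alpha|=n}\frac{n!}{\alpha!}Z_\fa^\alpha Z_\fa^{\alpha*}.
\end{equation}
Put $\xi=P_{\H_\fa}1$. The two defect operators on $\H_\fa$ are
\[
D=I-\Psi(I)\quad\text{and}\quad Q=\langle\,\cdot\,,\xi\rangle\xi .
\]
The following properties are known (see \cite{CH},\cite{CT}). We prove them directly.

\begin{lemma}\label{L:defect}
With the notation above, the following hold.
\begin{enumerate}[{\rm (i)}]
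\item The vector $\xi$ is cyclic for $\A_\fa$. In particular, $Q$ has rank one.
\item We have $Q+\sum_{n=1}^\infty b_n\Psi^n(I)=I$ in the strong operator topology.
\item The operator $D$ is compact and non-zero.
\item The algebra $\fT_\fa$ is irreducible and contains the compact operators $\fK(\H_\fa)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By \eqref{E:compress} we have $p(Z_\fa)\xi=P_{\H_\fa}p$, and the polynomials are dense in $\H$.

(ii) By \eqref{E:compress} and \eqref{E:powers}, the identity is a compression of the one for $\fa=\{0\}$, so we may assume that $\H_\fa=\H$. Let $f=\sum_ic_ik(\cdot,w_i)$ be a finite sum. Since $M_p^*k(\cdot,w)=\overline{p(w)}k(\cdot,w)$, we find
\[
\sum_{n=1}^\infty b_n\langle\Psi^n(I)f,f\rangle
=\sum_{i,l}c_i\overline{c_l}\left(1-\frac{1}{k(w_l,w_i)}\right)k(w_l,w_i)
=\|f\|^2-|\langle f,1\rangle|^2 .
\]
Such vectors $f$ are dense. Hence the increasing partial sums of $\sum_nb_n\Psi^n(I)$ are bounded by $I$, and their strong limit is $I-Q$.

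(iii) By \eqref{E:diag}, the operator $I-\sum_jM_{z_j}M_{z_j}^*$ acts on the homogeneous polynomials of degree $n\geq1$ as the scalar $1-a_{n-1}/a_n$, which tends to $0$. It is therefore compact, and so is its compression $D$. If $D=0$, then $\Psi^n(I)=I$ for all $n$, and (ii) makes $Q$ a multiple of $I$. This is impossible because $Q$ has rank one and $\dim\H_\fa>1$.

(iv) A projection $E$ that commutes with $\fT_\fa$ also commutes with $Q$, by (ii). Thus $E\xi=0$ or $E\xi=\xi$, and (i) gives $E=0$ or $E=I$. So $\fT_\fa$ is irreducible. It contains $D$, and hence it contains $\fK(\H_\fa)$ by (iii) and (B).
\end{proof}

\section{Gelfand transforms, boundary representations and hyperrigidity}\label{S:main}

A representation $\pi$ of $\fT_\fa$ that annihilates $\fK(\H_\fa)$ annihilates $D$, which means that $\sum_j\pi(\fz_j)\pi(\fz_j)^*=I$. This is how Lemma \ref{L:key} enters both proofs.

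\begin{proof}[Proof of Theorem \ref{T:main1}]
Let $\Pi$ be a representation of $\fT_\fa$ as in (C).

(iii) $\Rightarrow$ (ii): The identity representation is irreducible, so by assumption it lacks the unique extension property. By Lemma \ref{L:sums} it is not a summand of $\Pi$. Therefore $\Pi$ annihilates $\fK(\H_\fa)$ by (B), and its range $\rC^*_e(\A_\fa)$ is commutative by Lemma \ref{L:key}.

(ii) $\Rightarrow$ (iii): If the identity representation is a boundary representation, then it can serve as $\Pi$. The $\rC^*$-envelope is then $\fT_\fa$, which is not commutative since it contains $\fK(\H_\fa)$.

(i) $\Rightarrow$ (ii): By (C), the $\rC^*$-envelope is a quotient of the commutative $\rC^*$-algebra generated by the range of the Gelfand transform.

(ii) $\Rightarrow$ (i): Let $[x_{il}]$ be a matrix over $\A_\fa$. Since $\rC^*_e(\A_\fa)$ is commutative, it has a character $\chi$ with
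\[
\|[\chi(\Pi(x_{il}))]\|=\|[\Pi(x_{il})]\|=\|[x_{il}]\|.
\]
As $\chi\circ\Pi$ restricts to a character of $\A_\fa$, the Gelfand transform does not decrease matrix norms. It does not increase them either, because characters are completely contractive.
\end{proof}

Recall that $Z_\fa$ is \emph{essentially normal} if all commutators $\fz_i^*\fz_j-\fz_j\fz_i^*$ are compact. The use of the Schwarz inequality in the next proof follows an idea from \cite[Section 4]{KS}.

\begin{proof}[Proof of Theorem \ref{T:main2}]
Statements (ii) and (iii) are equivalent by Theorem \ref{T:main1}.

(i) $\Rightarrow$ (ii): The identity representation is irreducible and has the unique extension property. To prove essential normality we may assume that $\H_\fa$ is infinite-dimensional. Choose a representation of $\fT_\fa$ whose kernel is $\fK(\H_\fa)$. It has the unique extension property, so $\fT_\fa/\fK(\H_\fa)$ is commutative by Lemma \ref{L:key}.

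(ii) $\Rightarrow$ (i): By (B) and Lemma \ref{L:sums}, it suffices to treat a representation $\pi$ that annihilates $\fK(\H_\fa)$. Let $\phi$ be a unital completely positive map on $\fT_\fa$ that agrees with $\pi$ on $\A_\fa$. From $\pi(D)=0$ we get $\pi(\Psi^n(I))=I$ for all $n$, so $\phi(\Psi^n(I))\geq I$ by \eqref{E:powers} and (A). Applying $\phi$ to the inequality $Q+\sum_{n=1}^Nb_n\Psi^n(I)\leq I$, we obtain
\[
\phi(Q)+b_1\sum_{j=1}^d\big(\phi(\fz_j\fz_j^*)-\pi(\fz_j\fz_j^*)\big)\leq\Big(1-\sum_{n=1}^Nb_n\Big)I .
\]
Each term on the left is positive, and the right side tends to $0$ by maximality. Hence
\[
\phi(Q)=0\quad\text{and}\quad\phi(\fz_j\fz_j^*)=\pi(\fz_j\fz_j^*),\qquad 1\leq j\leq d.
\]
By (A), it follows that $\phi(p(Z_\fa)Qr(Z_\fa)^*)=0$ for all polynomials $p$ and $r$. These operators span a dense subspace of $\fK(\H_\fa)$ because $\xi$ is cyclic. So $\phi$, like $\pi$, annihilates $\fK(\H_\fa)$, and essential normality gives
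\[
\phi(\fz_j^*\fz_j)=\phi(\fz_j\fz_j^*)=\pi(\fz_j\fz_j^*)=\pi(\fz_j^*\fz_j).
\]
We conclude from (A) that $\phi=\pi$.
\end{proof}

\section{The disc algebra is the only exception}\label{S:disc}

The two defect operators also show how rarely the conditions of Theorem \ref{T:main1} are met. The next result removes the homogeneity assumption from \cite[Theorem 5.1]{CT}. Its treatment of $H^2_d$ adapts the analysis of extremal row contractions with rank one defect by Richter and Sundberg \cite{RS}. Kojin \cite{Koj} proved a related rigidity theorem, by a different method, for multiplier algebras of complete Nevanlinna--Pick spaces with isometric Gelfand transform. He also obtained a reduction to one variable for their norm-closed coordinate subalgebras.

\begin{theorem}\label{T:disc}
The conditions of Theorem \ref{T:main1} hold if and only if $\A_\fa$ is completely isometrically isomorphic to the disc algebra. In that case $\H=H^2_d$, and $\spn\{I,\fz_1,\ldots,\fz_d\}$ is two-dimensional.
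\end{theorem}
\begin{proof}
The disc algebra has a completely isometric Gelfand transform. Conversely, assume that the conditions hold. We saw that $\Pi$ then has commutative range and annihilates $D$. Since $\Pi$ is completely isometric on $\A_\fa$, the row $Z_\fa$ has norm one, so $D\geq0$.

We first identify the space. Lemma \ref{L:defect}(ii) can be rewritten as
\[
Q=\Big(1-\sum_{n=1}^\infty b_n\Big)I+\sum_{n=1}^\infty b_n\big(D+\Psi(D)+\cdots+\Psi^{n-1}(D)\big).
\]
All the terms are positive, so each is a multiple of the rank one operator $Q$. Thus $\sum_nb_n=1$, and $D$ is a non-zero multiple of $Q$. If $b_n>0$ for some $n\geq2$, then $\Psi(Q)$ is a multiple of $Q$ as well. This gives $\fz_j\xi\in\bC\xi$ for all $j$, which is impossible since $\xi$ is cyclic and $\dim\H_\fa>1$. Hence $b_1=1$, so that $\H=H^2_d$ and $D=Q$.

Next, we show that one coordinate generates $\A_\fa$. Let $\phi:\fT_\fa\to B(\H_\fa)$ be a unital completely positive map that fixes $\A_\fa$ pointwise and is not the identity representation. Write $\phi=V^*\sigma(\cdot)V$ by Stinespring's theorem, and put $B_j=\sigma(\fz_j)^*V-V\fz_j^*$. Then $B_j^*B_j=\phi(\fz_j\fz_j^*)-\fz_j\fz_j^*$, whence
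\[
\sum_{j=1}^dB_j^*B_j=Q-\phi(Q)\leq Q .
\]
So $B_j=\langle\,\cdot\,,\xi\rangle\eta_j$ for some vectors $\eta_j$. Suppose that they all vanish. By (A), the map $\phi$ then fixes each $p(Z_\fa)Qr(Z_\fa)^*$, and hence each compact operator $K$. Using (A) again, we get $K\phi(X)=\phi(KX)=KX$ for all such $K$ and all $X\in\fT_\fa$, contrary to the choice of $\phi$. We may therefore fix $i$ with $\eta_i\neq0$. The left side of
\[
\sigma(\fz_i\fz_j)^*V-V(\fz_i\fz_j)^*=\sigma(\fz_j)^*B_i+B_j\fz_i^*
\]
is unchanged when $i$ and $j$ are interchanged. Evaluating at a vector $h\perp\xi$, we find
\[
\langle h,\fz_i\xi\rangle\eta_j=\langle h,\fz_j\xi\rangle\eta_i .
\]
Thus $\fz_j\xi\in\spn\{\xi,\fz_i\xi\}$ for every $j$. A cyclic vector of a commutative algebra is separating, so there are $u,v\in\bC^d$ with $v_i=1$ and $\fz_j=u_jI+v_j\fz_i$ for every $j$. Moreover $\fz_i\notin\bC I$, because $\fT_\fa$ is not commutative.

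Finally, let $S$ be the spectrum of the normal operator $\Pi(\fz_i)$. The map $\Pi$ identifies $\A_\fa$ completely isometrically with the closure of the polynomials in $C(S)$. Since $\Pi(D)=0$, every $\lambda\in S$ satisfies $\|u+\lambda v\|=1$, so $S$ lies on a circle. If $S$ were not the whole circle, the polynomials would be dense in $C(S)$ by the theorems of Runge and Stone--Weierstrass. Then $\A_\fa$ would be the range of a unital contractive, hence positive, map on $C(S)$. It would thus be self-adjoint, and $\fT_\fa=\A_\fa$ would be commutative. Therefore $S$ is a circle and $\A_\fa$ is a copy of the disc algebra.
\end{proof}

In particular, if $\H$ is maximal and different from $H^2_d$, then Theorem \ref{T:main2} says simply that $\A_\fa$ is hyperrigid if and only if $Z_\fa$ is essentially normal.

\begin{thebibliography}{99}

\bibitem{AGG} A. Arias, A. Gheondea and S. Gudder, \emph{Fixed points of quantum operations}, J. Math. Phys. \textbf{43} (2002), 5872--5881.

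\bibitem{Arv69} W. Arveson, \emph{Subalgebras of $C^*$-algebras}, Acta Math. \textbf{123} (1969), 141--224.

\bibitem{Arv72} W. Arveson, \emph{Subalgebras of $C^*$-algebras. II}, Acta Math. \textbf{128} (1972), 271--308.

\bibitem{Arv76} W. Arveson, \emph{An invitation to $C^*$-algebras}, Graduate Texts in Mathematics 39, Springer, 1976.

\bibitem{Arv11} W. Arveson, \emph{The noncommutative Choquet boundary II: hyperrigidity}, Israel J. Math. \textbf{184} (2011), 349--385.

\bibitem{Ath} A. Athavale, \emph{On the intertwining of joint isometries}, J. Operator Theory \textbf{23} (1990), 339--350.

\bibitem{BJKW} O. Bratteli, P. E. T. Jorgensen, A. Kishimoto and R. F. Werner, \emph{Pure states on $\mathcal{O}_d$}, J. Operator Theory \textbf{43} (2000), 97--143.

\bibitem{BD} C. Bruce and A. Dor-On, \emph{A proof of the Arveson--Douglas conjecture}, arXiv:2611.37464.

\bibitem{CH} R. Clou\^atre and M. Hartz, \emph{Multiplier algebras of complete Nevanlinna--Pick spaces: dilations, boundary representations and hyperrigidity}, J. Funct. Anal. \textbf{274} (2018), 1690--1738.

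\bibitem{CT} R. Clou\^atre and E. J. Timko, \emph{Gelfand transforms and boundary representations of complete Nevanlinna--Pick quotients}, arXiv:1912.10331.

\bibitem{DFT} L. Ding, X. Fang and X. Tang, \emph{The homogeneous Arveson--Douglas theorem}, arXiv:2611.41335.

\bibitem{DM} M. A. Dritschel and S. A. McCullough, \emph{Boundary representations for families of representations of operator algebras and spaces}, J. Operator Theory \textbf{53} (2005), 159--167.

\bibitem{KS} M. Kennedy and O. M. Shalit, \emph{Essential normality, essential norms and hyperrigidity}, J. Funct. Anal. \textbf{268} (2015), 2990--3016; corrigendum, ibid. \textbf{270} (2016), 2812--2815.

\bibitem{Koj} K. Kojin, \emph{Isometric Gelfand transforms of complete Nevanlinna--Pick spaces}, arXiv:2502.06240.

\bibitem{Pau} V. Paulsen, \emph{Completely bounded maps and operator algebras}, Cambridge Studies in Advanced Mathematics 78, Cambridge University Press, 2002.

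\bibitem{Pru} B. Prunaru, \emph{Some exact sequences for Toeplitz algebras of spherical isometries}, Proc. Amer. Math. Soc. \textbf{135} (2007), 3621--3630.

\bibitem{Put} M. Putinar, \emph{Spectral inclusion for subnormal $n$-tuples}, Proc. Amer. Math. Soc. \textbf{90} (1984), 405--406.

\bibitem{RS} S. Richter and C. Sundberg, \emph{Joint extensions in families of contractive commuting operator tuples}, J. Funct. Anal. \textbf{258} (2010), 3319--3346.

\end{thebibliography}

\end{document}
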